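# The holonomy of singular semi-flat Calabi–Yau metrics on S²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loftin constructed a semi-flat Calabi–Yau metric on the punctured sphere from every cubic differential with simple poles, and computed the affine holonomy around each puncture. We show that the global holonomy can be prescribed. A representation into $\mathrm{SL}_2(\mathbb R)\ltimes\mathbb R^2$ occurs if and only if it has focus-focus local monodromy, Euler number 4, and positive area. For each such representation, almost every Kähler class on a sheet of the natural hyperboloid also occurs. No integrality is assumed.

## 1. Introduction

Let $X_n$ be the oriented sphere with $n\ge1$ punctures. Its fundamental group $\Gamma$ is generated by counterclockwise loops $\gamma_1,\dots,\gamma_n$ with $\gamma_1\cdots\gamma_n=1$.

Consider an oriented affine structure on $X_n$ with transition maps in $\mathrm{SL}_2(\mathbb R)\ltimes\mathbb R^2$. A *semi-flat Calabi–Yau metric* is a metric given in affine coordinates by $g=\phi_{ij}\,d\alpha^id\alpha^j$ with $\det\phi_{ij}=1$. It has a holomorphic cubic form $U$. We call the affine structure together with $g$ a *Loftin metric* if

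- $X_n$ is conformal to $\mathbb{CP}^1\setminus\{p_1,\dots,p_n\}$;
- $U$ has a simple pole at each $p_j$;
- $g$ is comparable to $|\log|z||\,|dz|^2$ near each $p_j$.

### Previous results

Loftin [Lo] proved that every nonzero cubic differential on $\mathbb{CP}^1$ with only simple poles comes from such a metric. He showed that the holonomy around each pole is conjugate to the focus-focus shear $T(x,y)=(x+y,y)$, as in Gross–Wilson [GW]. He pointed out that his method does not control the global holonomy, which is what mirror symmetry needs.

Haydys [Ha] and Callies–Haydys [CH] classified the isolated singularities with meromorphic cubic form. Haydys–Xu [HX] extended Loftin's existence theorem to general conical and logarithmic singularities. These results prescribe conformal and local data, not global holonomy.

When the linear holonomy lies in $\mathrm{SL}_2(\mathbb Z)$, the metrics correspond to Jacobian elliptic K3 surfaces with a holomorphic volume form (Ouyang [Ou]). The surjectivity of the K3 period map [To] then applies. This covers only countably many linear holonomies up to conjugacy, out of a family of real dimension $2n-6$.

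### New results

Let $h:\Gamma\to \mathrm{SL}_2(\mathbb R)\ltimes\mathbb R^2$ have linear part $\rho$, and suppose that each $h(\gamma_j)$ is conjugate to $T$ in this group. We attach two numbers to $h$.

*Euler number.* Each $\rho(\gamma_j)$ has a unique lift to the universal cover of $\mathbb{RP}^1$ that has a fixed point. These lifts all move points in the same direction. Their product is a translation by $e(\rho)>0$ full turns of $\mathbb{RP}^1$.

*Area.* Choose a smooth $h$-equivariant map $F:\widetilde X_n\to\mathbb R^2$ that is locally constant near the punctures, and put $\operatorname{Area}(h)=\int_{X_n}dF^1\wedge dF^2$. By Stokes' theorem this does not depend on $F$.

**Theorem A.** *A homomorphism $h:\Gamma\to\mathrm{SL}_2(\mathbb R)\ltimes\mathbb R^2$ is the holonomy of a Loftin metric on $X_n$ if and only if*

1. *each $h(\gamma_j)$ is conjugate to $T$;*
2. *$e(\rho)=4$;*
3. *$\operatorname{Area}(h)>0$.*

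This is an analogue of Haupt's theorem on periods of abelian differentials [Hp]. If $\rho$ is integral and $\rho(\gamma_j)$ is conjugate to $T^{k_j}$ in $\mathrm{SL}_2(\mathbb Z)$, condition 2 reads $\sum k_j=24$.

We can also prescribe the Kähler class. Let $V$ be the flat $\mathbb R^2$-bundle of $\rho$, and set
$$H_\rho=\operatorname{im}\big(H^1_c(X_n,V)\to H^1(X_n,V)\big),\qquad \langle a,b\rangle=\tfrac12\int(a^1\wedge b^2-a^2\wedge b^1).$$
This form is symmetric, and it is nondegenerate by Poincaré duality. We extend it complex bilinearly. The translation part of $h$ is a class $a\in H_\rho$, and $\langle a,a\rangle=\operatorname{Area}(h)$.

A Loftin metric also has a *Kähler class* $b=[d\beta]\in H_\rho$, where $d\phi=\beta^1d\alpha^2-\beta^2d\alpha^1$. This is the translation part of the holonomy of the Legendre dual, or mirror, affine structure. We will see that the *period* $\Omega=a+ib$ lies in
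$$\mathcal D_\rho=\{\Omega\in H_\rho\otimes\mathbb C:\ \langle\Omega,\Omega\rangle=0,\ \langle\Omega,\bar\Omega\rangle>0\}.$$

**Theorem B.** *Suppose that each $\rho(\gamma_j)$ is conjugate to $T$ in $\mathrm{SL}_2(\mathbb R)$ and that $e(\rho)=4$. Then $H_\rho$ has signature $(2,n-6)$. In at least one of the two components of $\mathcal D_\rho$, the periods of Loftin metrics with linear holonomy $\rho$ form the complement of a closed pluripolar set.*

*Moreover, for every $a\in H_\rho$ with $\langle a,a\rangle>0$, the class $a+ib$ is such a period for all $b$ in an open set of full measure in a sheet of the hyperboloid*
$$\{b\in H_\rho:\ \langle a,b\rangle=0,\ \langle b,b\rangle=\langle a,a\rangle\}.$$

This extends the surjectivity of the period map for elliptic K3 surfaces to arbitrary real monodromy, where no complex surface is available. An exceptional set is already present in the K3 case, because a period orthogonal to a $(-2)$-class forces a reducible fibre. We do not determine the exceptional set in general, and we make no uniqueness claim.

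The linear holonomy is realized by the following theorem, which holds for every Euler number. An element of $\mathrm{PSL}_2(\mathbb R)$ is a *positive parabolic* if it is conjugate in that group to $\tau\mapsto\tau+1$.

**Theorem C.** *Every representation $\Gamma\to\mathrm{PSL}_2(\mathbb R)$ sending each $\gamma_j$ to a positive parabolic is the holonomy of a complete branched hyperbolic structure on $X_n$, compatible with the orientation, with a cusp at each puncture.*

For closed surfaces, the corresponding problem has recently been solved for one branch point (Deroin–Tholozan [DT]), for almost every representation of nonzero Euler class (Lin [Li]), and for discrete representations (Faraco [F]). Theorem C allows any number of branch points and needs no genericity or discreteness.

The proof of Theorem C uses minimizing sequences of harmonic maps, boundary curves of constant curvature, and cancellation of folds. These tools also appear in [DT, Li]. The additional ingredient is a uniform filling statement, Proposition 3, which supports an induction in the presence of elliptic and nearly trivial monodromy.

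For Theorem B we move branch points, as in [Ta, CDF]. We then construct a function of the metric that is plurisubharmonic along these deformations and tends to $-\infty$ under degeneration.

## 2. Holomorphic description

Write $\mathbb H$ for the hyperbolic plane. A *map* on a surface equipped with a representation always means an equivariant map from its universal cover. The material of this section is essentially known; compare [Lo, HX].

**Lemma 1.** *Let $f$ be a nonconstant holomorphic map from a punctured disc to $\mathbb H$, with monodromy $P\in \mathrm{PSL}_2(\mathbb R)$. In a suitable local coordinate $z$, and up to an isometry, one of the following holds:*

- *$f=z^\mu$ in the disc model, with $\mu>0$ (a cone);*
- *$f=\frac1{2\pi i}\log z$ in the half-plane model (a cusp).*

*Proof.* By the Schwarz–Pick lemma, $P$ has translation length zero.

Suppose $P$ is a rotation about $0$ by $2\pi\nu$ with $0\le \nu<1$. Then $z^{-\nu}f$ is single-valued and $O(|z|^{-\nu})$, so it extends holomorphically. If $\nu=0$, move $f(0)$ to $0$. This gives a cone.

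Suppose $P$ is $\tau\mapsto\tau\pm1$. Then $e^{2\pi if}$ is single-valued, bounded, and has winding number $\pm1$. So the sign is $+$, and $e^{2\pi if}$ is a local coordinate. ∎

Suppose that each $\rho(\gamma_j)$ is conjugate to $T$. A *cusped map* consists of an orientation-preserving identification $X_n\cong\mathbb{CP}^1\setminus\{p_j\}$ and a $\rho$-equivariant holomorphic map $\tau$ to the upper half-plane with a cusp at every $p_j$. Theorem C says that cusped maps exist.

The area of $\tau^*g_{\mathbb H}$ is $2\pi e(\rho)$. This is the standard relation between area and relative Euler number [BIW].

The vector $(\tau,1)$ spans a holomorphic line bundle $L\subset V\otimes\mathbb C$. Near $p_j$, choose a flat unimodular frame in which $\tau=\frac1{2\pi i}\log z$. Then $(\tau,1)$ is a single-valued section, and we use it to extend $L$ over $p_j$.

The invariant metric $\|(\tau,1)\|^2=\operatorname{Im}\tau$ has Chern form $\frac1{4\pi}\tau^*dA_{\mathbb H}$. Its logarithmic growth contributes no mass at the punctures. Hence $\deg L=e(\rho)/2$. Writing $K$ for the canonical bundle of $\mathbb{CP}^1$, we get
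$$K\otimes L\text{ is trivial}\iff e(\rho)=4. \tag{1}$$

**Lemma 2.** *Loftin metrics correspond to pairs consisting of a cusped map and a nowhere vanishing holomorphic section $\theta=(\tau,1)u\,dz$ of $K\otimes L$ over $\mathbb{CP}^1$. The correspondence is*
$$\alpha+i\beta=\int\theta,\qquad g=e^\psi|dz|^2=\operatorname{Im}\tau\,|u|^2|dz|^2,\qquad U=\tfrac i2u^2\tau'\,dz^3. \tag{2}$$
*The holonomy satisfies conditions 1–3 of Theorem A. The period $\Omega=[\theta]$ satisfies $\langle\Omega,\Omega\rangle=0$ and $\langle\Omega,\bar\Omega\rangle=2\operatorname{Area}(g)$.*

*Proof.* Given $\theta$, use a local coordinate $x+iy$ in which $u=1$. Then
$$d\alpha^1\wedge d\alpha^2=\operatorname{Im}\tau\,dx\wedge dy,\qquad d\beta^1\otimes d\alpha^2-d\beta^2\otimes d\alpha^1=\operatorname{Im}\tau\,(dx^2+dy^2).$$
So $\beta^1d\alpha^2-\beta^2d\alpha^1$ is locally $d\phi$, and the Hessian of $\phi$ is $g$ and has determinant one. The formula for $U$ is $U=-2i\det(\alpha_z,\alpha_{zz})\,dz^3$ from [Lo, §2.2]. The required behaviour at the punctures follows from (2).

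Conversely, the affine coordinates of a Loftin metric are harmonic [Lo, §2.2], so $\theta=2\partial\alpha$ is holomorphic. Since $\alpha$ is an orientation-preserving local diffeomorphism, $\theta=(\tau,1)u\,dz$ with $u\neq0$ and $\operatorname{Im}\tau>0$, and (2) holds.

Near a puncture, $|\tau'|/\operatorname{Im}\tau=2|U|e^{-\psi}$ is comparable to $1/(|z||\log|z||)$. By Lemma 1, $\tau$ has a cusp. Then $u^2=-2iU/\tau'$ extends holomorphically and does not vanish. Thus $u$ is single-valued, the linear monodromy is $T$, and $\theta$ generates $K\otimes L$ at the puncture.

The primitive $\int\theta$ has a limit at each puncture, with error $O(|z||\log|z||)$ on sectors. The monodromy fixes this limit, which gives condition 1. Condition 2 is (1).

Cutting the primitive off to its limit on $|z|<\varepsilon$ changes the intersection integrals by $O(\varepsilon^2\log^2\varepsilon)$. So they can be computed with $\theta$ itself. This gives the two period relations and condition 3. ∎

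This proves the necessity in Theorem A.

By (2), $e^\psi=2|r|\log(1/|z|)+O(1)$ near a pole where $U\sim r\,dz^3/z$. The maximum principle for $\psi_{z\bar z}+|U|^2e^{-2\psi}=0$ then shows that $U$ determines the metric. So Loftin metrics in our sense are exactly those constructed in [Lo].

## 3. Proof of Theorem C

### 3.1 Conventions

For $0\le s\le1$, let $M_s$ be $\{|\zeta|<1/s\}$ with the metric $4|d\zeta|^2/(1-s^2|\zeta|^2)^2$. Thus $M_1=\mathbb H$, magnifying $\mathbb H$ by $1/s$ gives $M_s$, and $M_0$ is the Euclidean plane. We regard orientation-preserving isometries and Killing fields as elements of $\mathrm{PSL}_2(\mathbb C)$ and $\mathfrak{sl}_2(\mathbb C)$, and take limits there.

A map to $M_s$ is *positive* if it is the developing map of a branched structure that is compatible with the orientation and has piecewise smooth boundary. Branch points may lie on the boundary. Boundary values are taken up to increasing reparametrization. Two positive maps on opposite sides of a circle, with the same boundary values, glue to a positive map.

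We use the following form of the Ehresmann–Thurston principle.

**(E)** Let $f$ be a nonconstant holomorphic map to $M_s$ on a compact surface, with no critical point on the smooth boundary. Let representations $\rho_k$ into the isometries of $M_{s_k}$, with $s_k\to s$, converge to its monodromy. Then any $\rho_k$-equivariant boundary values converging in $C^1$ to those of $f$ extend to positive maps for large $k$.

Indeed, keep $f$ on small discs about its critical points. Elsewhere, use a partition of unity to make it $\rho_k$-equivariant with the given boundary values. This change is $C^1$-small, so the map remains an immersion there.

The *angle* of a Killing field $\xi$ is its absolute speed of rotation if it has a zero, and is $0$ otherwise. If the matrix $\xi$ has eigenvalues $\pm\lambda$, then $\exp\xi=\cosh\lambda+\frac{\sinh\lambda}{\lambda}\xi$. This formula gives:

**(L)** If $\exp\xi_k$ converges and the angles are at most $2\pi-\eta$ for some $\eta>0$, then a subsequence of $\xi_k$ converges. If isometries $P_k$ converge to $\exp\xi$, where $\xi$ has angle less than $2\pi$, then $P_k=\exp\xi_k$ for Killing fields $\xi_k\to\xi$.

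An *orbit for $P$* is a curve $c(t)=\exp(t\xi)y$, where $\exp\xi=P$, the angle of $\xi$ is less than $2\pi$, and $\xi(y)\ne0$. It is a map on the circle $\mathbb R/\mathbb Z$ with monodromy $P\neq1$. Its *length* is the length over $0\le t\le1$, and its *angle* is that of $\xi$.

Let $\Sigma_m$ be a closed disc with $m$ holes, with all boundary circles oriented counterclockwise. Consider representations of $\pi_1\Sigma_m$ into $\mathrm{PSL}_2(\mathbb R)$ with positive parabolic monodromy around every hole. An orbit $c$ for the outer monodromy is *fillable* if some positive map on $\Sigma_m$ sends the outer circle to $c$ and the inner circles to horocyclic orbits. A cusp can then be attached to each hole.

**Proposition 3.** *For every $m\ge1$ and $\eta>0$ there is $\delta>0$ such that, for every such representation, every orbit for the outer monodromy with angle at most $2\pi-\eta$ and length at most $\delta$ is fillable.*

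Theorem C for $n$ punctures follows from the case $m=n-1$: fill a short horocycle for $\rho(\gamma_n)^{-1}$ and attach all $n$ cusps.

### 3.2 Opening a cone point

**Lemma 4.** *Let $s_k\to s$. Let $\xi_k$ be Killing fields on $M_{s_k}$ converging to $2\pi i\nu\,\zeta\,\partial_\zeta$, where $|\nu|<1$, and let $y_k\to0$ with $\xi_k(y_k)\neq0$. Let $\mu>0$ with $\mu-\nu\in\mathbb Z$, and let $0<r_0<1$.*

*Along a subsequence there are positive maps on an annulus whose inner boundary is the orbit $\exp(t\xi_k)y_k$ and whose outer boundary converges in $C^1$ to $r_0e^{2\pi i\mu t}$.*

*Proof.* After conjugating by isometries tending to the identity, we may assume $y_k=0$. Put $d=\mu-\nu$, which is a nonnegative integer. Let $\ell_k\to0$ be the Euclidean modulus of $\xi_k(0)$. Define
$$F_k(r,t)=\exp(t\xi_k)\big(re^{2\pi idt}\big).$$
For $|\zeta|\le r_0$ we have $\xi_k(\zeta)=\xi_k(0)+(2\pi i\nu+o(1))\zeta$. The Jacobian of $F_k$ has the sign of
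$$2\pi dr+\operatorname{Im}\big(e^{-2\pi idt}\xi_k(re^{2\pi idt})\big)\ \ge\ (2\pi\mu-o(1))r-\ell_k .$$
So for any large fixed $C$, the map $F_k$ is positive on $C\ell_k\le r\le r_0$. Its outer boundary converges as required.

Now magnify by $1/\ell_k$. Along a subsequence, $\xi_k$ converges to the Euclidean field $\xi=(p+2\pi i\nu\zeta)\partial_\zeta$ with $|p|=1$. The curve $F_k(C\ell_k,\cdot)$ converges to $b_C(t)=\exp(t\xi)(Ce^{2\pi idt})$. Consider on $\mathbb C^*$ the map
$$f(z)=-\frac p{2\pi i\nu}+\lambda z^\nu(1+z)^d\quad(\nu\ne0),\qquad f(z)=\lambda+z^d+\frac{p\log z}{2\pi i}\quad(\nu=0).$$
Its monodromy is $\exp\xi$.

In a suitable coordinate at $z=0$, it maps small circles to orbits of $\xi$. Choose $\lambda$ so that one of these orbits passes through $0$.

At infinity, $f$ is asymptotic, together with its derivative, to a multiple of $z^\mu$. So for large $C$ the curve $b_C$ is the image of a large, nearly circular, simple closed curve.

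Apply (E) to the annulus between these two curves, and glue the result to $F_k$. ∎

### 3.3 Proof of Proposition 3

For $m=1$ the orbit is a horocycle, and a piece of the cusp fills it. Let $m\ge2$, and assume the proposition for fewer holes and all $\eta$. Then Theorem C holds for at most $m$ punctures.

Suppose there are representations $\rho_k$ and non-fillable orbits $c_k$ with lengths tending to $0$, generated by fields $\xi_k$ of angle at most $2\pi-\eta$. We pass to subsequences and conjugate freely.

**Step 1. We may assume that no simple closed curve enclosing a hole has trivial monodromy.**

Such a curve would enclose fewer than $m$ holes. Cut along it and cap both sides with discs. The flat bundle extends over the discs, and the fibres at the two centres are identified.

By induction, $c_k$ is fillable on the outer piece for large $k$, and the inner sphere has a complete branched structure. By completeness, the developing map of the inner sphere is onto $\mathbb H$. So after isotopies of the two pieces, the two maps are unbranched at the centres and take the same value there. Slit both along the same short segment and glue crosswise. This fills $c_k$, a contradiction.

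**Step 2. Gluing from a model.**

Suppose the holes are distributed among at least two disjoint discs, each containing a hole. The discs may depend on $k$. Let $\Sigma'$ be their complement in $\Sigma_m$. Suppose that, possibly after magnification, the restrictions of $\rho_k$ to $\Sigma'$ converge.

A *model* is a nonconstant holomorphic map to $M_s$ with the limiting monodromy, on a Riemann surface of the topological type of $\Sigma'$. Each end must be of one of two kinds:

- **(a)** a puncture where the map is $z^\mu$, in suitable coordinates centred at the puncture and at the limiting value;
- **(b)** a boundary circle without critical points that is mapped to an orbit.

At an inner end of kind (b), the orbit is by (L) a limit of orbits for the corresponding monodromies of $\rho_k$. We require these orbits, measured in $\mathbb H$, to be short enough for the induction hypothesis. If the outer end is of kind (b), we require its orbit to be a horocycle or a Euclidean line.

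*Claim.* Suppose a model exists. Let $y_k$, with $\xi_k(y_k)\ne0$, converge to the limiting value at the outer end in case (a), or to a point of the outer orbit in case (b). Then along a subsequence the orbits $\exp(t\xi_k)y_k$ are fillable.

To prove this, cut off each puncture along a small circle, and attach to it an annulus from Lemma 4 as follows.

At an inner puncture, (L) gives logarithms of the monodromies converging to the rotation field whose $\nu$ is the fractional part of $\mu$. They are nonzero by Step 1. We choose base points that converge to the limiting value and are not zeros of these fields.

At the outer end, $\xi_k$ converges along a subsequence by (L). In case (a) the limit is a rotation field, possibly zero, and we apply Lemma 4 to $-\xi_k$ and $y_k$. In case (b) the limit generates the outer orbit of the model.

By (E) we obtain positive maps on $\Sigma'$ with the required outer boundary, whose inner boundaries are short orbits with angles bounded away from $2\pi$. Each inner disc has fewer than $m$ holes, so induction fills it. This proves the claim.

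**Step 3. Small pairs of pants.**

*Claim.* Suppose that $\Sigma'$ is a pair of pants, and that two generators of its fundamental group move a point $y_k$ by $o(1)$, where $\xi_k(y_k)\neq0$. Then along a subsequence the orbits $\exp(t\xi_k)y_k$ are fillable.

Take $y_k=0$. The two inner monodromies converge to rotations $\zeta\mapsto e^{-2\pi i\nu_j}\zeta$ with $0\le\nu_j<1$.

If $\nu_1+\nu_2>0$, use the model
$$f=\varepsilon z^{-\nu_1}(z-1)^{-\nu_2}.$$
Cut off each inner end with $\nu_j>0$ along a level curve of $|f|$. Then take $\varepsilon$ so small that the image lies in the unit disc and these orbits are short enough. The remaining ends are of kind (a), and $f(\infty)=0$.

If $\nu_1=\nu_2=0$, magnify so that the larger of the two displacements of $0$ equals $1$. The monodromies then converge to translations by $p$ and $q$, not both zero. Use the Euclidean model
$$f=\lambda+\frac{p\log z+q\log(z-1)}{2\pi i}.$$
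An end where $df$ has zero residue is of kind (a). Cut off each of the other ends along an orbit. The approximating orbits have length tending to $0$ in $\mathbb H$. Choose $\lambda$ so that $f(\infty)=0$ if $p+q=0$, and so that the outer orbit passes through $0$ otherwise.

In both cases Step 2 proves the claim.

**Step 4. There is no subsequence along which the $\xi_k$ have fillable orbits with lengths tending to $0$.**

Suppose there is one. Fix $k$ and write $\xi=\xi_k$. All orbits of $\xi$ have the form
$$c^\sigma(t)=\exp\big((t+i\sigma)\xi\big)y,$$
with the *height* $\sigma$ ranging over an interval. Increasing $\sigma$ moves the orbit to its left.

The length is a convex function of $\sigma$. Indeed, up to constants and an affine change of variable it is $1/\cos\sigma$, $1/\sigma$ or $1/\sinh\sigma$. Also, if $c^\sigma$ is fillable then so is every lower orbit, by adding a collar.

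After shifting the parameter we therefore find $0<\sigma\le1$ such that $c^0$ is fillable, $c^\sigma$ is not, and all orbits between them have length at most $\varepsilon_k\to0$. The *vertical paths* $\sigma'\mapsto c^{\sigma'}(t)$, for $0\le\sigma'\le\sigma$, then also have length at most $\varepsilon_k$.

Let $Y$ be a filling of $c^0$ with its cusps attached, carrying the pulled-back metric. Suppose that for infinitely many $k$ there is a simple arc of length at most $10\varepsilon_k$, with both ends on $\partial Y$, that has cusps on both sides. Together with $\partial Y$ it determines a pair of pants whose generators move a point of $c^\sigma$ by $O(\varepsilon_k)$. Step 3 then fills $c^\sigma$, a contradiction. So we may assume there is no such arc.

The fundamental group of the $2\varepsilon_k$-neighbourhood of $\partial Y$ is generated by $\partial Y$ and by arcs consisting of two shortest paths to $\partial Y$ joined by a very short segment. These arcs can be perturbed to be simple, so they are homotopic into $\partial Y$. Hence the neighbourhood lifts injectively to the annular cover of $Y$ associated with $\partial Y$. On this cover the height of the developed point is a well-defined function.

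Lift the vertical paths to $Y$, starting from $\partial Y$. They stay in this neighbourhood, and they cannot return to $\partial Y$ because the height increases. Only finitely many of them meet a branch point. For each of those, take the two limits of the neighbouring lifts from either side. The two limits coincide up to the first branch point and separate there.

We claim there are no other coincidences between lifts. Any meeting takes place at equal heights.

- Suppose lifts from different boundary points meet. At their first meeting they cut a disc off the annular cover. Developing this disc gives $c^{\sigma'}(t)=c^{\sigma'}(t')$ with $0<|t-t'|<1$. This is impossible, since the angle is less than $2\pi$.
- Suppose two one-sided limits separate and meet again. They form a simple closed curve. If it is parallel to $\partial Y$, we get the same contradiction with $|t-t'|=1$. Otherwise it bounds a disc whose boundary develops into an arc. This is impossible, since the developing map is open.

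The lifts thus sweep out an embedded collar of $\partial Y$ with finitely many opened slits, each running from a branch point up to height $\sigma$. Remove this collar. In what remains, glue together the two sides of each slit; they have the same developed image. This changes neither the topology nor the monodromy, and it produces a filling of $c^\sigma$. This contradiction completes Step 4.

**Step 5. A limiting conformal map.**

Call a Lipschitz $\rho_k$-equivariant map on $\Sigma_m$ a *competitor* if it sends the outer circle to $c_k$ and the inner circles to horocyclic orbits. Let $A^+(f)$ and $A^-(f)$ be the integrals of the positive and negative parts of $f^*dA_{\mathbb H}$. Let $I_k$ be the infimum of $A^-$ over all competitors.

By Stokes' theorem, the sum of $A^+(f)-A^-(f)$ and the lengths of the $m$ horocycles does not depend on $f$. This number and $I_k$ are bounded independently of $k$. To see this, use horocycles of length $1$ and straighten a fixed triangulation. Geodesic triangles have area at most $\pi$, and the regions between boundary arcs and their chords have bounded area.

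Choose smooth competitors $f_k^0$ with $A^-(f_k^0)\le I_k+o(1)$. Extend them into the cusps so that all boundary lengths tend to $0$. We may take them independent of the normal coordinate near the boundary.

Give $\Sigma_m$ the pulled-back metric plus a very small smooth metric that is a product near the boundary. To each boundary circle, of length $\ell$ say, attach a flat cylinder of height $\sqrt\ell$, and extend the map constantly in the new direction. The energy $E=\frac12\int|df|^2$ of the extended map is at most $A^+(f_k^0)+A^-(f_k^0)+o(1)$.

Replace this map by the equivariant harmonic map $f_k$ with the same boundary values [Hm, Co]. This does not increase the energy, and it preserves $A^+-A^-$. Since $A^-(f_k)\ge I_k$ and $E\ge A^++A^-$, we obtain
$$E(f_k)\le C,\qquad A^-(f_k)-I_k\to0,\qquad E(f_k)-A^+(f_k)-A^-(f_k)\to0. \tag{3}$$

Cap the boundary circles with discs and uniformize. Put the centre of the outer cap at $\infty$ and one inner centre at $0$. Scale so that the largest modulus of an inner centre is $1$. The inner centres converge to a finite set $Z\subset\mathbb C$ with at least two points. The attached cylinders have moduli tending to infinity, so the caps shrink to points and the domains exhaust $\mathbb C\setminus Z$.

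Normalize $f_k$ at a base point. By the interior estimates for harmonic maps into nonpositive curvature, a subsequence converges smoothly on compact sets to a harmonic map $f$ on $\mathbb C\setminus Z$. The monodromies of loops in $\mathbb C\setminus Z$ converge as well. By (3), $|\partial f||\bar\partial f|=0$. Since $f$ is real analytic, it is constant, holomorphic or antiholomorphic.

**Step 6. Each case is impossible.**

*Suppose $f$ is constant.* Choose a pair of pants that separates one point of $Z$ from the others. Step 3 gives fillable orbits of $\xi_k$ with lengths tending to $0$. This contradicts Step 4.

*Suppose $f$ is nonconstant and holomorphic.* By Lemma 1, each end is a cone or a cusp. Cutting the cusps along arbitrarily short horocycles makes $f$ a model. Step 2 and a diagonal argument again contradict Step 4.

*Suppose $f$ is nonconstant and antiholomorphic.* Some point of $Z$ has nontrivial monodromy, since otherwise $\bar f$ would be a bounded holomorphic function on $\mathbb C\setminus Z$. Apply Lemma 1 to $\bar f$ at that point, and take a small coordinate circle around it. For large $k$ this circle encloses fewer than $m$ holes. We change $f_k$ inside it.

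If the end is a cusp, $f$ maps the circle to a short horocyclic orbit. Join the image of the circle under $f_k$ to a nearby orbit by an annulus of area $o(1)$, and fill that orbit by induction. This lowers $A^-$ by at least the area of the cusp of $f$, up to $o(1)$.

If the end is a cone, then $f=\bar z^{\,d+\nu}$ with $d\ge0$ an integer and $0<\nu<1$. The image of the circle winds $d+\nu$ times around a small disc, of area $A$ say. The negative area of $f_k$ inside the circle is at least $(d+\nu)A-o(1)$. Contracting the $d$ full turns costs area $dA$ and leaves a short orbit of angle $2\pi\nu$. So an annulus of area at most $dA+o(1)$ joins the image under $f_k$ to an orbit that induction fills. This lowers $A^-$ by at least $\nu A-o(1)$.

In either case we get competitors with $A^-<I_k$ for large $k$, which is absurd. This proves Proposition 3 and Theorem C. ∎

## 4. Proof of Theorems A and B

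Fix $\rho$ as in Theorem B. A *solution* is a Loftin metric with linear holonomy $\rho$, described as in Lemma 2.

Solutions exist by Theorem C and (1). If $\theta$ is a solution, so is $\lambda\theta$ for every $\lambda\in\mathbb C^*$. The cubic form of a solution has $n-6$ zeros, so $n\ge6$.

The fixed lines of the $\rho(\gamma_j)$ are not all equal, since a product of positive shears along one line is nontrivial. A class in $H_\rho$ is given by a cocycle whose value on each $\gamma_j$ lies in the line $\operatorname{im}(\rho(\gamma_j)-1)$. The relation in $\Gamma$ imposes two conditions, and the coboundaries have dimension two. So $\dim H_\rho=n-4$, and $\mathcal D_\rho/\mathbb C^*$ has complex dimension $n-6$.

### 4.1 Moving branch points

Let $\theta=(\tau,1)u\,dz$ be a solution. Choose disjoint closed coordinate discs $D_i$, away from the poles, whose interiors contain all the zeros of $\tau'$. Let $D_i$ contain $m_i$ zeros, so that $\sum m_i=n-6$. Choose a flat unimodular frame on each $D_i$.

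Let $t=(t_i)\in\mathbb C^{n-6}$ be small, where $t_i$ is a polynomial of degree less than $m_i$ on $D_i$. Near $\partial D_i$ there is a unique holomorphic map $\Phi_t$ close to the identity with $\tau\circ\Phi_t=\tau+t_i$. Cut out $D_i$ and glue it back by $\Phi_t$.

The maps $\tau+t_i$ inside the discs and $\tau$ outside form a cusped map $\tau_t$ with the same monodromy $\rho$. By (1) it carries a unique solution $\theta_t$ with $\theta_t/\theta=1$ at $p_1$.

The spheres and line bundles form a holomorphic family, which is trivialized by fixing three of the poles. So the poles, the form $\theta_t$, its cubic form and its period $\Omega(t)$ all depend holomorphically on $t$.

**Lemma 5.** *The derivative $\dot\Omega$ at $0$ in the direction $(t_i)$ satisfies*
$$\langle\dot\Omega,\dot\Omega\rangle=\frac12\sum_i\oint_{\partial D_i}\frac{t_i^2u^2}{\tau'}\,dz. \tag{4}$$
*This quadratic form is nondegenerate, and $(\lambda,t)\mapsto\lambda\Omega(t)$ is a local biholomorphism to $\mathcal D_\rho$ at $(1,0)$.*

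*Proof.* Near $\partial D_i$, choose primitives of $\theta_t$ in the inner and outer coordinates with $F_t^{\rm in}=F_t^{\rm out}\circ\Phi_t$. Put $w=(\tau,1)u$. Differentiating gives
$$\dot F^{\rm out}=\dot F^{\rm in}-\frac{t_i}{\tau'}w,\qquad d\dot F^{\rm in}=\big((t_i,0)u+(\tau,1)\dot u\big)dz.$$
Outside the discs, $d\dot F^{\rm out}$ is a holomorphic multiple of $w\,dz$, including at the punctures.

The class $\dot\Omega$ is represented by $d\dot F^{\rm out}$ outside the discs, and by the differential of any smooth extension of $\dot F^{\rm out}$ inside them. The outside contributes nothing to $\langle\dot\Omega,\dot\Omega\rangle$, by type and the cut-off estimate of Lemma 2. By Stokes' theorem, twice the contribution of $D_i$ is
$$\oint\det(\dot F^{\rm out},d\dot F^{\rm out})=\oint\det(\dot F^{\rm in},d\dot F^{\rm out})=-\oint\det(d\dot F^{\rm in},\dot F^{\rm out})=\oint\frac{t_i^2u^2}{\tau'}\,dz.$$
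The last equality uses that $\dot F^{\rm in}$ is holomorphic on $D_i$. This proves (4).

Since $u$ does not vanish, the $i$-th term is the nondegenerate residue pairing on $\mathcal O(D_i)/(\tau')$.

Every derivative $\dot\Omega$ is orthogonal to $\Omega$. So a direction with $\dot\Omega\in\mathbb C\Omega$ lies in the kernel of (4), and is therefore zero. The dimension count finishes the proof. ∎

In these families,
$$-\psi=-\log\operatorname{Im}\tau-\log|u|^2$$
is plurisubharmonic jointly in $z$ and the parameters, away from the poles. It tends to $-\infty$ at the poles, so it is plurisubharmonic across them as well. It is the weight of a metric on $K^{-1}$.

We use two known facts about such jointly plurisubharmonic weights on $\mathbb{CP}^1$. Let $g_0$ be the round metric of curvature $1$, let $d\mathsf m$ be its probability measure, and write $g=e^{2v}g_0$.

- The function $-\log\operatorname{Area}(g)$ is plurisubharmonic in the parameters. This is Berndtsson's theorem [Be].
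- The Monge–Ampère energy of the weight is plurisubharmonic in the parameters [BBGZ, §6].

In our setting the Monge–Ampère energy is $-J$, where
$$J=\int\big(|\nabla v|^2+2v\big)\,d\mathsf m .$$
It is finite, because near a pole $|\nabla v|=O\big(1/(|z||\log|z||)\big)$. It is also unchanged when $g$ is pulled back by a Möbius transformation [On].

**Lemma 6.** *$H_\rho$ has signature $(2,n-6)$.*

*Proof.* The real and imaginary parts of a period $\Omega$ span a positive plane. By Berndtsson's theorem and Lemmas 2 and 5, the function $-\log\langle\Omega,\bar\Omega\rangle$ is plurisubharmonic on $\mathcal D_\rho$ near this period. Its Levi form on a vector $x$ orthogonal to $\Omega$ and $\bar\Omega$ is $-\langle x,\bar x\rangle/\langle\Omega,\bar\Omega\rangle$. So the orthogonal complement of the plane is negative semidefinite. It is definite by nondegeneracy. ∎

Consequently $\mathcal D_\rho$ has two components. The quotient of each by $\mathbb C^*$ is biholomorphic to a bounded symmetric domain, which is a point when $n=6$.

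### 4.2 A function that detects degeneration

Near a pole write $U=\big(r_j/(z-p_j)+O(1)\big)dz^3$. The residue $r_j\,dz^2$ is an element of $K^2_{p_j}$. Let $R_j$ be its norm with respect to $g_0$, and let $d_{ij}$ be the chordal distance from $p_i$ to $p_j$. Define
$$\Lambda=\sum_j\log R_j+\frac4{n-1}\sum_{i<j}\log d_{ij}.$$
In an affine coordinate in which all poles are finite, the factors $1+|p_j|^2$ cancel, and
$$\Lambda=\sum_j\log|r_j|+\frac4{n-1}\sum_{i<j}\log|p_i-p_j|+\text{const}.$$
So $\Lambda$ is pluriharmonic in our families.

It is also Möbius invariant. Under a Möbius map $M$, the residue $r_j$ is divided by $M'(p_j)^2$, while $(p_i-p_j)^2$ is multiplied by $M'(p_i)M'(p_j)$.

For $\kappa>0$, put
$$\Psi=\Lambda-\kappa J .$$
This is a well-defined function of the solution, and it is plurisubharmonic in the families of §4.1. It scales by
$$\Psi(\lambda\theta)=\Psi(\theta)+2(n-\kappa)\log|\lambda|. \tag{5}$$

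Call a solution *normalized* if $e^{2v}d\mathsf m$ is a probability measure on $S^2\subset\mathbb R^3$ with barycentre $0$. By the usual conformal balancing argument, every solution can be normalized by a scaling and a Möbius transformation.

**Lemma 7.** *If $\kappa=\kappa(n)$ is large, then $\Psi$ is bounded above on normalized solutions. On any set of normalized solutions where $\Psi$ is bounded below:*

- *the poles are uniformly separated;*
- *the $R_j$ are bounded above and bounded away from $0$;*
- *$v$ is bounded in $W^{1,2}$.*

*Proof.* Put
$$N^2=\int|\nabla v|^2d\mathsf m,\qquad \bar v=\int v\,d\mathsf m,\qquad d=\min_{i<j}d_{ij},\qquad \ell=\log(4/d).$$
Constants $C$ depend only on $n$.

Jensen's inequality gives $\bar v\le0$. Aubin's improved Moser–Trudinger inequality [Au] states that, when $e^{2v}d\mathsf m$ has barycentre $0$,
$$\log\int e^{2v}d\mathsf m\le(\tfrac12+\varepsilon)N^2+2\bar v+C_\varepsilon .$$
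Taking $\varepsilon=\frac14$ gives
$$2\bar v\ge-\tfrac34N^2-C,\qquad J\ge\tfrac14N^2-C. \tag{6}$$

Rotate the sphere so that $p_j=0$. There is no other pole in $|z|<d/2$. For $|z|=d/4$, the Schwarz–Pick lemma on the disc of radius $d/4$ about $z$ gives $|\tau'|/\operatorname{Im}\tau\le8/d$. By (2),
$$|zU|\le e^\psi\le4e^{2v}\qquad\text{on }|z|=d/4.$$
The function $\log|zU|$ is subharmonic, and $R_j=|r_j|/4$. So $\log R_j$ is at most twice the mean of $v$ on this circle. By Cauchy–Schwarz along rays, that mean is at most $\bar v+CN\sqrt\ell$. Hence
$$\log R_j\le CN\sqrt\ell. \tag{7}$$

We also have $\sum_{i<j}\log d_{ij}\le-\ell+C$. Therefore
$$\Psi\le CN\sqrt\ell-\frac{4\ell}{n-1}-\frac\kappa4N^2+C(1+\kappa)\le-\frac{2\ell}{n-1}-N^2+C(1+\kappa)$$
once $\kappa$ is large. This is the upper bound.

A lower bound for $\Psi$ now bounds $\ell$ and $N$. Then (6) bounds $\bar v$ and $J$, and (7) bounds each $R_j$ above. Finally, $\Lambda=\Psi+\kappa J$ is bounded below, so each $R_j$ is bounded away from $0$. ∎

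Fix such a $\kappa$. The next lemma does not require the identifications of $X_n$ with the punctured spheres to converge.

**Lemma 8.** *Let $\theta_k$ be solutions with periods $\Omega_k\to\Omega\in\mathcal D_\rho$ and with $\Psi(\theta_k)$ bounded below. Along a subsequence, there is a fixed neighbourhood of $\Omega$ over which each $\theta_k$ extends to a holomorphic family of solutions parametrized by their periods.*

*Proof.* The areas converge to a positive number, so by (5) we may assume that the $\theta_k$ are normalized. If $n=6$, scaling gives the family. So let $n>6$.

By Lemma 7, along a subsequence the cubic forms converge to a cubic form $U$ with $n$ distinct simple poles. Choose small disjoint discs $D_i$ about the zeros of $U$. On slightly larger discs, choose flat frames in which $\tau_k$ equals $i$ at the centre. A subsequence of the $\tau_k$ converges there to a holomorphic map $\tau$ to the upper half-plane.

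The harmonic functions $\log|u_k|^2=\psi_k-\log\operatorname{Im}\tau_k$ are locally bounded in $L^1$ by Lemma 7. So along a subsequence $u_k$ converges to a nowhere vanishing holomorphic function $u$. We have $U=\frac i2u^2\tau'\,dz^3$, so $\tau'$ has exactly the zeros of $U$ in each disc.

The construction of §4.1 therefore applies to all $\theta_k$ with $k$ large, with the same discs and on the same ball $B\subset\mathbb C^{n-6}$. The quadratic forms (4) converge to a nondegenerate form.

The projectivized period maps $B\to\mathcal D_\rho/\mathbb C^*$ take values in a bounded domain, by Lemma 6, and their values at $0$ converge to $[\Omega]$. By Montel's theorem, a subsequence converges near $0$.

Lift these maps to maps $P_k$ into $\mathcal D_\rho$ such that $P_k(0)=\Omega_k$ and $\langle P_k,\bar\Omega\rangle$ is constant. The lifts converge near $0$ to a map $P$. Changing the lift adds only multiples of $\Omega_k$ to the derivative at $0$, so $\langle dP_k(0),dP_k(0)\rangle$ is still the form (4). Hence $\langle dP(0),dP(0)\rangle$ is nondegenerate.

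As in Lemma 5, $(\lambda,t)\mapsto\lambda P(t)$ is a local biholomorphism at $(1,0)$. So for large $k$ the maps $(\lambda,t)\mapsto\lambda P_k(t)$ have local inverses on a common neighbourhood of $\Omega$. ∎

### 4.3 The omitted periods are pluripolar

Let $\mathcal D^+$ be a component of $\mathcal D_\rho$ that contains a period. For $\Omega\in\mathcal D^+$ define
$$W(\Omega)=\sup\{\Psi(\theta):\ \theta\text{ is a solution with period }\Omega\},$$
with $\sup\emptyset=-\infty$. By Lemma 7 and (5), $W$ is locally bounded above. Let $W^*$ be its upper semicontinuous regularization.

Suppose $W^*(\Omega)>-\infty$. Choose solutions $\theta_k$ with $\Omega_k\to\Omega$ and $\Psi(\theta_k)\to W^*(\Omega)$. By Lemma 8, $\Omega$ is itself a period.

Moreover, $\Psi$ is plurisubharmonic on each of the families given by Lemma 8, and is bounded there by $W^*$. So in a local chart, for every small vector $x$,
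$$\Psi(\theta_k)\le\frac1{2\pi}\int_0^{2\pi}W^*(\Omega_k+e^{is}x)\,ds.$$
Fatou's lemma and upper semicontinuity give
$$W^*(\Omega)\le\frac1{2\pi}\int_0^{2\pi}W^*(\Omega+e^{is}x)\,ds.$$
This inequality is trivial where $W^*=-\infty$. Thus $W^*$ is plurisubharmonic on $\mathcal D^+$.

It is finite at every period, so it is not identically $-\infty$. The set of omitted classes is exactly $\{W^*=-\infty\}$, and is therefore pluripolar. It is closed by Lemma 5. This proves the first part of Theorem B.

Now let $\langle a,a\rangle>0$. The space $a^\perp$ has signature $(1,n-6)$, so the hyperboloid in Theorem B has two sheets. The map $b\mapsto a+ib$ sends one of them, say $\mathcal H$, into $\mathcal D^+$. If $n=6$, then $\mathcal D^+$ is a single $\mathbb C^*$-orbit, and all of it consists of periods. So let $n>6$.

Allow $b$ to vary in the complexified hyperboloid near $\mathcal H$. The map $(\lambda,b)\mapsto\lambda(a+ib)$ is then a local biholomorphism to $\mathcal D^+$; its inverse is determined by $\lambda=\langle\Omega,a\rangle/\langle a,a\rangle$. The omitted set is $\mathbb C^*$-invariant, so the omitted values of $b$ form a closed pluripolar set.

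In suitable local coordinates, $\mathcal H$ is $\mathbb R^{n-6}\subset\mathbb C^{n-6}$. A pluripolar set meets $\mathbb R^{n-6}$ in a set of Lebesgue measure zero. So $a+ib$ is a period for all $b$ in an open subset of $\mathcal H$ of full measure. This completes the proof of Theorem B. ∎

**Proof of Theorem A.** Necessity was shown in Lemma 2. Conversely, suppose $h$ satisfies conditions 1–3. Its translation class $a$ lies in $H_\rho$ and has $\langle a,a\rangle>0$. By Theorem B there is a solution $\theta$ with $\operatorname{Re}[\theta]=a$. The holonomy of the developing map $\operatorname{Re}\int\theta$ is then conjugate to $h$ by a translation. A suitable constant of integration makes it equal to $h$. ∎
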